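\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,url}

\title{A Short Proof of the Separation of Monomial-size and Bit-complexity in Sums-of-Squares and Polynomial Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Hakoniemi exhibited constraints $Q_n$ over Boolean variables that Sums-of-Squares (SOS) and Polynomial Calculus Resolution over the rationals (PCR/$\Q$) can refute in degree $2$ with polynomially many monomials, but only with exponentially many bits. We give a short, self-contained proof of this theorem. Both lower bounds are read off a single explicit linear functional. The proof uses no size-degree trade-off, no convex duality and no simulation between the two systems.
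\end{abstract}

\section{Introduction}

Polynomial Calculus \cite{CEI} refutes a set of polynomial equations by deriving $1=0$ from them line by line. Its variant Polynomial Calculus Resolution (PCR) \cite{ABRW} has a twin variable for the negation of each Boolean variable. Sums-of-Squares (SOS) \cite{GV} refutes the equations by a single identity that expresses $-1$ as a sum of squares modulo them. In either system one may measure a refutation by its degree, by its number of monomials, or by its length in bits.

O'Donnell \cite{OD} used repeated squaring to show that SOS proofs of degree $2$ may need doubly exponential coefficients. Raghavendra and Weitz \cite{RW} moved this example to Boolean variables with the help of knapsack constraints, and made the bound hold up to polynomially large degree. Hakoniemi \cite{H} removed the restriction on degree. His constraints $Q_n$ have SOS and PCR/$\Q$ refutations of degree $2$ and polynomial monomial-size, while every refutation in either system takes $2^{\Omega(n)}$ bits.

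The proof in \cite{H} starts from Grigoriev's degree lower bound for knapsack \cite{G}. A strengthened form of the size-degree trade-off of \cite{AH}, which itself rests on a duality theorem, turns this into a bound on the number of monomials. A completeness theorem, proved by hyperplane separation, turns that bound into pseudoexpectations, and their product gives the result for SOS. The result for PCR then comes from a simulation by SOS with bounded coefficients, proved by a second hyperplane separation.

We give here a direct proof. Given the monomials of a refutation, we write down a functional $E$ as a product of knapsack functionals composed with restrictions. Applying $E$ to an SOS refutation gives the first lower bound. Following the seminorm $\sqrt{E(p^2)}$ along a PCR refutation gives the second. The trade-off, the completeness theorem and the simulation are not needed, and the part of Grigoriev's theorem that we use is proved in half a page. The bounds also come out slightly stronger: for PCR we get a trade-off between height and scalars over the whole range of parameters, with no assumption on the coefficients of the lines.

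The ingredients are known, and our contribution is the shorter route through them. The knapsack functional is Grigoriev's \cite{G}, and our proof of its positivity is a condensed form of the argument of Meka, Potechin and Wigderson \cite{MPW,P}. Monomial lower bounds for knapsack go back to Grigoriev, Hirsch and Pasechnik \cite{GHP}, and it is remarked in \cite{AH} that a random restriction yields them. Evaluating at a near-solution is the idea of \cite{OD}, and doing so through a product of knapsack functionals is that of \cite{RW}. Finally, an induction on $E(p^2)$ along a PCR refutation, in the spirit of Berkholz's simulation \cite{B}, occurs inside the proof of \cite[Lemma~4]{H} for a functional obtained by separation. We observe that it can be run on the functional already built for SOS.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and $\Vert p\Vert_1$ for the sum of the absolute values of the coefficients of a polynomial $p$. Logarithms are in base $2$. For real $a$ let $(a)_i=a(a-1)\cdots(a-i+1)$, with $(a)_0=1$.

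We use two classical facts. The first is Vandermonde's identity
\[
(a+b)_i=\sum_{j=0}^{i}\binom{i}{j}(a)_{i-j}(b)_j\qquad(a,b\in\R).
\]
The second is the Schur product theorem: an entrywise product of positive semidefinite matrices is positive semidefinite.

\subsection{Polynomials and the Boolean ideal}

Variables come in pairs $x_j,\bar x_j$. The \textbf{logical axioms} are the polynomials $x_j^2-x_j$ and $x_j+\bar x_j-1$. They generate the \textbf{Boolean ideal}, and $\equiv$ denotes congruence modulo this ideal. Every polynomial is congruent to a unique linear combination of the monomials $x_A=\prod_{j\in A}x_j$, and this reduction does not raise the degree. Every monomial $m$ satisfies $m^2\equiv m$. For a set $S$ of monomials, $\R[S]$ is the linear span of $S\cup\{1\}$.

\subsection{Sums-of-Squares proofs}

An \textbf{SOS refutation} of constraints $q_0=0,\ldots,q_n=0$ is an identity
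\begin{equation}\label{eq:sos}
-1=\sum_j r_j^2+\sum_{i=0}^{n}t_iq_i+\sum_b u_b\,b,
\end{equation}
where $b$ ranges over the logical axioms and $r_j,t_i,u_b$ are polynomials. We call $t_i$ the \textbf{lift} of $q_i$. As in \cite{H}, the monomials of the polynomials $r_j,t_i,q_i,u_b,b$ are \textbf{explicit}, and those of the $r_j$ and $t_i$ are \textbf{significant}. The \textbf{monomial-size} counts explicit monomials with multiplicity, and the \textbf{degree} is the largest degree of a summand.

\subsection{Polynomial Calculus Resolution}

A \textbf{PCR/$\Q$ refutation} is a sequence of polynomials, called lines, that ends in $1$. Each line is a constraint, a logical axiom, a product $xp$ of a variable and an earlier line, or a combination $ap+bp'$ of earlier lines with \textbf{scalars} $a,b\in\Q$. Constraints and axioms have \textbf{height} $0$, and a derived line is one higher than its highest premise. The height of the refutation is that of its last line. Its degree is the largest degree of a line, and its monomial-size is the total number of monomials in its lines.

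In both systems the \textbf{bit-complexity} of a refutation with rational coefficients is its length when all coefficients and scalars are written as reduced fractions in binary. It is at least the number of distinct monomials, at least $\log|a|$ for every non-zero coefficient or scalar $a$, and for PCR at least the height.

\section{Pseudoexpectations for knapsack}

In this section we construct functionals under which a sum of Boolean variables behaves like a prescribed non-integer. We treat polynomials of low degree first, and then polynomials over a small set of monomials.

\begin{definition}
Let $V$ be a linear space of polynomials. A \textbf{pseudoexpectation over $V$} is a linear functional $E$, defined on all polynomials, that vanishes on the Boolean ideal and satisfies $E(1)=1$ and $E(p^2)\geq0$ for all $p\in V$.
\end{definition}

\begin{lemma}\label{lem:degree}
Let $d\geq1$ and $k\geq2d$ be integers, let $0<\eps<1$, and put $\sigma=x_1+\cdots+x_{2k}-k-\eps$. In these $2k$ pairs of variables there is a pseudoexpectation $L$ over the polynomials of degree at most $d$ such that $L(\sigma p)=0$ whenever $\deg p<2k$.
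\end{lemma}

\begin{proof}
Put $N=2k$ and $\tau=k+\eps$. Let $L$ vanish on the Boolean ideal and set $L(x_A)=(\tau)_{|A|}/(N)_{|A|}$ for $A\subseteq[N]$. Then $L(1)=1$. For $|A|=a<N$ we have
\begin{equation}\label{eq:raise}
\sigma x_A\equiv\sum_{j\notin A}x_{A\cup\{j\}}-(\tau-a)x_A,
\end{equation}
and $L$ maps the right side to $(N-a)\frac{(\tau)_{a+1}}{(N)_{a+1}}-(\tau-a)\frac{(\tau)_a}{(N)_a}=0$. Hence $L(\sigma p)=0$ whenever $\deg p<N$.

Now let $\deg p\leq d$. As $\tau$ is not an integer, we can solve \eqref{eq:raise} for $x_A$. Doing so repeatedly gives $p\equiv f+\sigma g$, where $f=\sum_{|A|=d}c_Ax_A$ and $\deg g<d$. Then $p^2-f^2\equiv\sigma g(p+f)$ and $\deg(g(p+f))<2d\leq N$, so $L(p^2)=L(f^2)$.

For $0\leq j\leq d$ let $w_j=(\tau)_{2d-j}(N-\tau)_j/(N)_{2d}$. These numbers are positive, because $\tau$ and $N-\tau$ both exceed $2d-1$. Suppose $|A|=|B|=d$, and put $i=|A\cap B|$ and $u=|A\cup B|=2d-i$. Vandermonde's identity for $N-u=(\tau-u)+(N-\tau)$ gives
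\[
L(x_Ax_B)=\frac{(\tau)_u\,(N-u)_i}{(N)_{2d}}
=\sum_{j=0}^{i}\binom{i}{j}w_j=\sum_{C\subseteq A\cap B}w_{|C|}.
\]
Therefore
\[
L(f^2)=\sum_{|C|\leq d}w_{|C|}\Big(\sum_{A\supseteq C}c_A\Big)^2\geq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sparse}
The following holds for all large enough $n$. Let $T$ be a set of at most $2^{n/11}$ monomials in the variables $x_j,\bar x_j$, $j\in[2n]$, let $\ks=x_1+\cdots+x_{2n}-n$, and let $0<\eps<1$. Then there is a pseudoexpectation $E$ over $\R[T]$ such that $E(p\,\ks^e)=\eps^eE(p)$ for all $p\in\R[T]$ and $e\in\{1,2\}$.
\end{lemma}

\begin{proof}
Put $\ell=\lfloor2n/3\rfloor$, $k=n-\ell$ and $d=\lfloor n/6\rfloor$, so that $k\geq n/3\geq2d$. Split $[2n]$ into $\ell$ triples and at most two leftover indices. Choose a restriction $\rho$ as follows. Independently in each triple, order the three indices uniformly at random, set the first variable to $0$ and the second to $1$, and leave the third free. Twins get the opposite values, and leftover indices stay free. Exactly $2k$ indices are free, and
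\[
\ks|_\rho=\sum_{j\text{ free}}x_j-k=\sigma+\eps,
\]
where $\sigma$ is the polynomial of Lemma~\ref{lem:degree} in the free variables.

Each triple that a monomial meets sets it to zero with probability at least $1/3$. So a monomial meeting at least $d-1$ triples survives with probability at most $(2/3)^{d-1}$. Since $(3/2)^{11}>2^6$, we have $2^{n/11}(2/3)^{d-1}<1$ for large $n$, and we can fix a $\rho$ that sets all such monomials of $T$ to zero. Every other monomial involves at most $(d-2)+2$ free indices. Thus for each $p\in\R[T]$, the restriction $p|_\rho$ is congruent to a polynomial of degree at most $d$.

Define $E(p)=L(p|_\rho)$, with $L$ from Lemma~\ref{lem:degree}. A logical axiom restricts to itself or to $0$, so $E$ is a pseudoexpectation over $\R[T]$. Finally, $(\ks^e-\eps^e)|_\rho$ is $\sigma$ times a polynomial of degree at most $1$. As $d+1<2k$, we get $E(p(\ks^e-\eps^e))=0$ for $p\in\R[T]$.
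\end{proof}

\section{The constraints}

We now recall the constraints of \cite{H}. There are $n$ blocks of variables, block $i$ consisting of $x_{ij},\bar x_{ij}$ for $j\in[2n]$. Let $\ks_i=\sum_{j\in[2n]}x_{ij}-n$. The set $Q_n$ consists of the equations $q_0=0,\ldots,q_n=0$, where
\[
q_0=\ks_1-\tfrac12,\qquad q_i=\ks_i^2-\ks_{i+1}\quad(i\in[n-1]),\qquad q_n=\ks_n^2.
\]
Put $\eps_i=2^{-2^{i-1}}$ and $\delta=\eps_{n+1}=2^{-2^n}$. If each $\ks_i$ could take the value $\eps_i$, then $q_0,\ldots,q_{n-1}$ would vanish and $q_n$ would equal $\delta$. The next lemma imitates this near-solution over any small set of monomials. It is all that the two lower bounds use.

\begin{lemma}\label{lem:main}
For large enough $n$ and every set $S$ of at most $2^{n/11}$ monomials, there is a pseudoexpectation $E$ over $\R[S]$ such that for all $p\in\R[S]$,
\[
E(pq_i)=0\quad(0\leq i<n)\qquad\text{and}\qquad E(pq_n)=\delta E(p).
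\]
\end{lemma}

\begin{proof}
Factor each monomial as $m=m_1\cdots m_n$ with $m_i$ in block $i$. Let $E_i$ be given by Lemma~\ref{lem:sparse} for block $i$, the set $\{m_i:m\in S\}$ and the value $\eps_i$. Define $E(m)=\prod_iE_i(m_i)$ and extend linearly. Then
\begin{equation}\label{eq:product}
E(p_1\cdots p_n)=E_1(p_1)\cdots E_n(p_n)
\end{equation}
whenever each $p_i$ is a polynomial in block $i$. So $E(1)=1$. Every logical axiom lies in one block, so by \eqref{eq:product} $E$ vanishes on its product with any monomial, and hence on the Boolean ideal.

The matrix $(E(mm'))$, indexed by $m,m'\in S\cup\{1\}$, is the entrywise product of the positive semidefinite matrices $(E_i(m_im_i'))$. By the Schur product theorem, $E(p^2)\geq0$ for $p\in\R[S]$.

Lastly, \eqref{eq:product} gives $E(m\,\ks_i^e)=\eps_i^eE(m)$ for $m\in S\cup\{1\}$ and $e\in\{1,2\}$. The stated equations follow from $\eps_1=1/2$ and $\eps_i^2=\eps_{i+1}$.
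\end{proof}

\section{Upper bounds}

For completeness we include the refutations of degree $2$, which are those of \cite{H} up to minor changes.

\begin{lemma}\label{lem:upper}
Both PCR/$\Q$ and SOS refute $Q_n$ in degree $2$ and monomial-size $\poly(n)$, with rational coefficients.
\end{lemma}

\begin{proof}
Set $\ks_{n+1}=0$, so that $q_i=\ks_i^2-\ks_{i+1}$ for all $i\in[n]$.

For PCR let $f_i=\ks_i-\eps_i$. Then $f_1=q_0$ and $f_{i+1}=(\ks_i+\eps_i)f_i-q_i$, so $f_{i+1}$ follows from $f_i$ in $O(n)$ lines of degree at most $2$. Scaling $f_{n+1}=-\delta$ gives $1$.

For SOS let $b_1=n+1$ and $b_{i+1}=b_i^2/2$. Then
\[
(1-b_i\ks_i)^2-b_i^2q_i=1-2b_i\ks_i+2b_{i+1}\ks_{i+1}.
\]
The sum of these over $i\in[n]$ is $n-2b_1\ks_1$, and so
\[
-1=\sum_{i\in[n]}(1-b_i\ks_i)^2+2b_1q_0-\sum_{i\in[n]}b_i^2q_i.\qedhere
\]
\end{proof}

\section{Lower bound for Sums-of-Squares}

Since significant monomials are explicit, the following gives \cite[Theorem~3]{H} with the constant $c=1/11$.

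\begin{theorem}\label{thm:sos}
Let $n$ be large enough. In every SOS refutation of $Q_n$ with at most $2^{n/11}$ distinct significant monomials, the lift $t_n$ of $\ks_n^2$ satisfies $\Vert t_n\Vert_1\geq2^{2^n}$. In particular, $t_n$ has a coefficient of magnitude at least $2^{2^n}/2^{n/11}$.
\end{theorem}

\begin{proof}
Let $S$ be the set of significant monomials and take $E$ from Lemma~\ref{lem:main}. For $m\in S$ we have $m\equiv m^2$ and $1-m\equiv(1-m)^2$, so $0\leq E(m)\leq1$. Applying $E$ to \eqref{eq:sos} gives
\[
-1=\sum_jE(r_j^2)+\delta E(t_n)\geq-\delta\Vert t_n\Vert_1.
\]
Thus $\Vert t_n\Vert_1\geq1/\delta$, and $t_n$ has at most $|S|$ terms.
\end{proof}

A refutation therefore has more than $2^{n/11}$ monomials or a coefficient of at least $2^n-n/11$ bits.

\begin{corollary}\label{cor:sos}
Refuting $Q_n$ in SOS takes $2^{\Omega(n)}$ bits.
\end{corollary}

\section{Lower bound for Polynomial Calculus}

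For PCR we use the same functional to measure the lines. The initial lines have length at most $\delta$, the last line has length $1$, and only linear combinations can increase the length.

\begin{theorem}\label{thm:pcr}
Let $n$ be large enough and let $R\geq1$. Every PCR/$\Q$ refutation of $Q_n$ with at most $2^{n/11}$ distinct monomials, and with all scalars at most $R$ in absolute value, has height at least $2^n/\log(2R)$.
\end{theorem}

\begin{proof}
Let $S$ be the set of monomials in the refutation and take $E$ from Lemma~\ref{lem:main}. The bilinear form $E(pp')$ is positive semidefinite on $\R[S]$. So $\Vert p\Vert_E=\sqrt{E(p^2)}$ is a seminorm on this space, which contains every line. We show by induction that a line of height $h$ has seminorm at most $(2R)^h\delta$.

A logical axiom has seminorm $0$. If a constraint $q_i$ is a line, then Lemma~\ref{lem:main} gives $E(q_i^2)=0$ when $i<n$, and $E(q_n^2)=\delta E(q_n)=\delta^2$ when $i=n$.

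If $xp$ is derived from $p$, then $p-xp\in\R[S]$ and $p^2\equiv(xp)^2+(p-xp)^2$. Hence $\Vert xp\Vert_E\leq\Vert p\Vert_E$. If $ap+bp'$ is derived from $p$ and $p'$, the triangle inequality gives $\Vert ap+bp'\Vert_E\leq2R\max\{\Vert p\Vert_E,\Vert p'\Vert_E\}$.

This completes the induction. The last line has seminorm $1$, so its height $h$ satisfies $(2R)^h\geq1/\delta=2^{2^n}$.
\end{proof}

For $R=2^{2^{n/2}}$ the height is at least $2^n/(2^{n/2}+1)>2^{n/2}-1$. This implies \cite[Theorem~4]{H}, which gives a bound below $2^{n/2-2}$ for the same $R$ and also assumes that $R$ bounds the coefficients of the lines. In particular, every refutation has more than $2^{n/11}$ monomials, a scalar of at least $2^{n/2}$ bits, or height above $2^{n/2}-1$.

\begin{corollary}\label{cor:pcr}
Refuting $Q_n$ in PCR/$\Q$ takes $2^{\Omega(n)}$ bits.
\end{corollary}

\section{Conclusions and open questions}

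Lemma~\ref{lem:upper} and Corollaries~\ref{cor:sos} and~\ref{cor:pcr} together give the exponential separation of monomial-size and bit-complexity in both systems. The two lower bounds have one cause: over any small set of monomials, some pseudoexpectation satisfies $Q_n$ up to an error of $2^{-2^n}$.

Hakoniemi \cite{H} asks whether the two measures can also be separated on translations of CNFs. Our proof does not answer this, as it depends on letting sums of many variables take non-integer values. The proofs of Theorems~\ref{thm:sos} and~\ref{thm:pcr} use only Lemma~\ref{lem:main}, so it is natural to ask whether an analogue of that lemma can hold for a CNF with refutations of polynomial monomial-size.

\end{document}
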